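# The Fourier transform in mixed characteristic, without homogeneity

Claude

*Autonomous unpublished manuscript*

In characteristic $p$, the Fourier–Deligne transform applies to all $\ell$-adic sheaves on a vector bundle, and more generally on a connected commutative unipotent group such as the Witt vectors [2]. Over $\mathbb Z[1/\ell]$, Laumon [1] obtained a transform which is again involutive, compatible with duality and $t$-exact, but only for homogeneous sheaves on vector bundles. Wang [3] extended the equivalence to monodromic sheaves, and Khan [4] extended it to derived vector bundles and motivic coefficients. One can also replace sheaves by exponential sheaves, which carry an extra variable (Virk [5]), or pass to $p$-adic analytic spaces (Ramero [6], Anschütz–Le Bras [7]).

We remove both of Laumon's restrictions. Let $U$ be any smooth affine commutative group scheme with connected unipotent fibres over an integral excellent base. Let $\Sigma$ be a nonempty finite set of primes away from which $U$ is a vector bundle; such sets always exist. After an alteration of the base we construct a dual group, which is the dual bundle away from $\Sigma$ and the Serre dual at $\Sigma$ (Theorem 5.1). Between the two groups we define a transform on *all* constructible sheaves. It is involutive, compatible with duality and $t$-exact (Theorems 3.1, 4.1 and 4.2). It restricts to the full Fourier–Deligne transform at $\Sigma$, and to Laumon's transform on homogeneous sheaves (Section 2). For a vector bundle, $\Sigma$ is arbitrary and it suffices to adjoin roots of unity to the base.

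Away from $\Sigma$ we add a hyperplane at infinity and twist the sheaves along it. Without this modification the statement is false, and $\Sigma$ cannot be infinite (6.4 and 6.5). The modification is unnecessary for sheaves which are homogeneous away from $\Sigma$ and arbitrary at $\Sigma$ (Corollary 6.1).

For vector bundles the kernel comes from the deformation of Artin–Schreier to Kummer [8]. In characteristic zero it is a twisted Radon kernel, whose invertibility is classical (see [9] for $\mathcal D$-modules). The main work is the construction of the dual group. It uses Ramero's sheaf [6], a passage from invariant valuations to group schemes in the spirit of [10], and the valuative method of [11].

## 1. The Fourier transform of a dual pair

**1.1.** Fix $N\ge2$ and a primitive $N$-th root of unity $\zeta$, and put $\Gamma=\mathbb Z/N$. Unless otherwise stated, schemes are over $\mathbb Z[\zeta]$. We write $X^\circ=X[1/N]$; over $X^\circ$, the root $\zeta$ identifies $\Gamma$ with $\mu_N$. Torsors under $\Gamma$ are written additively. A *unipotent group* over $S$ means a smooth affine commutative group scheme with connected unipotent fibres of constant dimension $r\ge1$.

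Whenever $\ell$-adic sheaves occur, we use the conventions of [1, 1.2]. Thus $S$ is of finite type over a regular ring of dimension at most one, $\ell$ is invertible on $S$, functors are derived, and perversity is defined by Artin's dimension function $\delta$. We put $D(X)=D^b_c(X,\overline{\mathbb Q}_\ell)$ and denote duality by $\mathbb D$.

**1.2.** Let $H,H'$ be unipotent groups over an algebraically closed field $k$ of characteristic $p$. A $\Gamma$-torsor $T$ on $H\times H'$ is *biadditive* if $T(x+y,\xi)\cong T(x,\xi)+T(y,\xi)$ on $H\times H\times H'$, and likewise in the second variable. It is *perfect* if, in addition, its restrictions $T_x$ and $T_\xi$ are nontrivial for all nonzero geometric points $x$ of $H$ and $\xi$ of $H'$.

We use Serre duality in the following form ([12], [2]). Suppose that $N$ kills $H$, as it does if $p^r\mid N$. Then there are a unipotent group $H^*$ of dimension $r$ and a perfect torsor $P$ on $H\times H^*$. Every biadditive torsor on $H\times H'$ comes from $P$ by a unique homomorphism of perfections $H'^{\rm perf}\to H^{*\rm perf}$. The torsor is perfect exactly when this homomorphism is an isomorphism.

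**Definition 1.3.** — *A dual pair of level $N$ over $S$ consists of unipotent groups $U,U'$ of dimension $r$, vector bundle structures on $U^\circ$ and $U'^\circ$, a function $b$ on $U\times_SU'$, and a $\Gamma$-torsor $T$ on $\Omega=\{1+b\ne0\}$, subject to two conditions.*

*(a) Over $S^\circ$, the function $b$ is a perfect bilinear pairing, and $T$ is identified with the Kummer torsor $z^N=1+b$.*

*(b) At each geometric point $s$ of $S-S^\circ$, we have $b_s=0$ and $T_s$ is perfect.*

We then call $U'$, with these data, a *dual* of $U$. The notion is symmetric and stable under base change.

**Proposition 1.4.** — *Suppose that $N$ is squarefree. Put $\zeta_p=\zeta^{N/p}$ and $\varepsilon=\prod_{p\mid N}(\zeta_p-1)^p$. Every vector bundle $V$ over $S$ forms a dual pair with $V^\vee$, with $b=\varepsilon\langle\,,\rangle$. The torsor $T$ is pulled back by $\langle\,,\rangle$ from $\{1+\varepsilon u\neq0\}\subset\mathbb A^1$.*

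*Proof.* For $p\mid N$ put $\lambda=\zeta_p-1$ and $\varepsilon_p=\varepsilon/\lambda^p$. Following [8], consider the equation
$$\frac{(1+\lambda y)^p-1}{\lambda^p}=\varepsilon_pu .$$
The left side is monic, has integral coefficients, and is congruent to $y^p-y$ modulo $\lambda$. It is invariant under $y\mapsto\zeta_py+1$, which has no fixed point over $\{1+\varepsilon u\ne0\}$. So the equation defines a $\mathbb Z/p$-torsor there. Take the product of these torsors over all $p\mid N$.

After inverting $N$, the formulas $1+\lambda y=z^{N/p}$ identify the product with $z^N=1+\varepsilon u$. Over a field of characteristic $p\mid N$, we have $\varepsilon_p\ne0$ and $\varepsilon_q=0$ for $q\neq p$. The factor indexed by $p$ is then the Artin–Schreier torsor of $\varepsilon_pu$, and the other factors are trivial. ∎

**1.5.** Fix a dual pair and put $V=U^\circ$. Let $\overline U$ be obtained by gluing $U$ and the projective bundle $\mathbb P(V\oplus\mathcal O)$ over $S^\circ$ along $V=\{(x:t)\mid t\ne0\}$. It is smooth and separated over $S$. Write $j:U\to\overline U$ for the inclusion. Nothing has been added over $S-S^\circ$.

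Let $\lambda\in\mathbb G_m$ act on $(V\oplus\mathcal O)-0$ by $\lambda^N$. The quotient stack is a $\Gamma$-gerbe on $\mathbb P(V\oplus\mathcal O)$, trivialised over $V$ by $t=1$. It glues with $U\times B\Gamma$ to give a gerbe $\mathcal U\to\overline U$.

For a character $\chi:\Gamma\to\overline{\mathbb Q}_\ell^\times$, let $D(\overline U)_\chi$ be the direct factor of $D(\mathcal U)$ on which the inertia group $\Gamma$ acts by $\chi$. Locally on $\overline U$, these *twisted complexes* are ordinary complexes. Tensor product multiplies twists, duality inverts them, and $D(\overline U)_1=D(\overline U)$. The trivialisation over $U$ gives a fully faithful functor $j_!:D(U)\to D(\overline U)_\chi$. The same notation with primes refers to $U'$.

Let $\overline\Omega\subset\overline U\times_S\overline U{}'$ be the union of $\Omega$ and the open set $\{tt'+b(x,\xi)\ne0\}$ over $S^\circ$. A geometric fibre of either projection of $\overline\Omega$ is a unipotent group or the complement of a hyperplane in $\mathbb P^r$. It is therefore isomorphic to $\mathbb A^r$.

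Consider the torsor
$$z^N=tt'+b(x,\xi),$$
on which $(\lambda,\lambda')\in\mathbb G_m^2$ acts by $z\mapsto\lambda\lambda'z$. It glues with $T$ to give a $\Gamma$-torsor on the inverse image of $\overline\Omega$ in $\mathcal U\times_S\mathcal U'$. Both inertia groups act on it by the structural action.

From now on $\chi$ is injective. The $\chi$-component of the direct image of the constant sheaf from this torsor is a local system of rank one, twisted by $\chi$ in each variable. Let $\mathcal K_\chi$ be its extension by zero. Then $\mathcal K_\chi\otimes\mathcal K_{\chi^{-1}}$ is the constant sheaf on $\overline\Omega$, extended by zero.

**Definition 1.6.** — *The Fourier transform of the dual pair is the functor*
$$\operatorname{Four}_{U,\chi}:D(\overline U)_{\chi^{-1}}\to D(\overline U{}')_\chi,\qquad K\mapsto \operatorname{pr}'_!(\operatorname{pr}^*K\otimes\mathcal K_\chi)[r],$$
*where $\operatorname{pr}$ and $\operatorname{pr}'$ are the projections of $\overline U\times_S\overline U{}'$.*

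The twists in the first variable cancel, so the direct image makes sense. By proper base change, the functor commutes with inverse image under any change of the base $S$.

## 2. Comparison with the Fourier–Deligne and homogeneous transforms

**2.1.** Let $s$ be a geometric point of characteristic $p\mid N$. Then $\overline U_s=U_s$, the twist is trivial, and $T_s$ identifies the perfection of $U'_s$ with the Serre dual of $U_s$. Hence the fibre of $\operatorname{Four}_{U,\chi}$ at $s$ is the Fourier–Deligne transform of [2], on the whole of $D(U_s)$. For the pair of Proposition 1.4, its kernel is the Artin–Schreier sheaf of $\varepsilon_p\langle\,,\rangle$.

For a vector bundle $V$, let $\rho:V\to\mathcal V=[V/\mathbb G_m]$ be the quotient map. Let $f:\mathbb A^1_S\to\mathcal A=[\mathbb A^1_S/\mathbb G_m]$ be the quotient map, and let $\beta:S\to\mathcal A$ be the open orbit. Laumon's functor $\operatorname{Four}_{\mathcal V/S}:D(\mathcal V)\to D(\mathcal V^\vee)$ has as its kernel the inverse image of $\beta_*\overline{\mathbb Q}_\ell[r-1]$ under the pairing.

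**Theorem 2.2.** — *Consider either the pair of Proposition 1.4, or any dual pair with $S=S^\circ$; in the second case identify $U'$ with $V^\vee$ by $b$. Then*
$$\operatorname{Four}_{V,\chi}\circ j_!\circ\rho^*\cong j'_!\circ(\rho^\vee)^*\circ\operatorname{Four}_{\mathcal V/S}.$$

For $N=2$ no root of unity has to be adjoined, so this covers every base and every vector bundle considered in [1].

*Proof.* On $V\times_SV^\vee$ we have $\mathcal K_\chi=\langle\,,\rangle^*\mathcal B$ for a sheaf $\mathcal B$ on $\mathbb A^1_S$ with $0^*\mathcal B=\overline{\mathbb Q}_\ell$. Each geometric fibre of $\mathcal B$ is a nontrivial Artin–Schreier sheaf, or a translate of a nontrivial Kummer sheaf extended by zero. Thus $h_!\mathcal B=0$, where $h:\mathbb A^1_S\to S$ is the projection.

The map $V\times_SV^\vee\to\mathcal V\times_SV^\vee$ is the base change of $f$ along the pairing $\nu:\mathcal V\times_SV^\vee\to\mathcal A$. Consequently
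$$j'^*\operatorname{Four}_{V,\chi}(j_!\rho^*K)=\operatorname{pr}'_!(\operatorname{pr}^*K\otimes\nu^*f_!\mathcal B)[r].$$
By Lemma 2.3 below, this is $(\rho^\vee)^*\operatorname{Four}_{\mathcal V/S}(K)$.

It remains to consider a geometric point $(\xi:0)$ at infinity. Up to a shift, the stalk there is the compactly supported cohomology of
$$\{b(\cdot,\xi)\neq0\}\cong\mathbb G_m\times\{b(\cdot,\xi)=1\}.$$
The coefficients are $\rho^*K$, which comes from the second factor, tensored with a nontrivial Kummer sheaf on the first factor. The stalk vanishes by the Künneth formula. ∎

**Lemma 2.3.** — *If $\mathcal B\in D(\mathbb A^1_S)$ satisfies $h_!\mathcal B=0$ and $0^*\mathcal B=\overline{\mathbb Q}_\ell$, then $f_!\mathcal B\cong\beta_*\overline{\mathbb Q}_\ell[-1]$.*

*Proof.* We argue as in [3]. The complex $M=f^*f_!\mathcal B$ is the direct image with proper supports of $\overline{\mathbb Q}_\ell\boxtimes\mathcal B$ under multiplication $\mathbb G_m\times\mathbb A^1\to\mathbb A^1$. Hence $h_!M=0$. The dual of the homotopy lemma [1, 5.5] gives $0^!M=h_!M=0$. Therefore $f_!\mathcal B=\beta_*\beta^*f_!\mathcal B$. Finally, $\beta^*f_!\mathcal B$ is the direct image with proper supports of $\mathcal B|_{\mathbb G_m}$, which is $0^*\mathcal B[-1]$ by excision. ∎

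## 3. Involutivity

**Theorem 3.1.** — *For every dual pair and every $K\in D(\overline U)_{\chi^{-1}}$, there is a canonical isomorphism*
$$\operatorname{Four}_{U',\chi^{-1}}(\operatorname{Four}_{U,\chi}(K))\cong K(-r).$$
*In particular, $\operatorname{Four}_{U,\chi}$ is an equivalence.*

We recall the proof of a standard lemma, since we shall also need it for analytic groups.

**Lemma 3.2.** — *Let $H$ be a connected algebraic group over an algebraically closed field. If $\mathcal M$ is a nontrivial multiplicative local system of rank one on $H$, then $R\Gamma_c(H,\mathcal M)=0$.*

*Proof.* The automorphism $(x,y)\mapsto(x,x+y)$ of $H\times H$ pulls $\operatorname{pr}_2^*\mathcal M$ back to $\mathcal M\boxtimes\mathcal M$. Apply $R^i\operatorname{pr}_{1!}$ and base change. We find that the constant sheaf with value $H^i_c(H,\mathcal M)$ is isomorphic to its tensor product with $\mathcal M$. As $\mathcal M$ is nontrivial, this sheaf is zero. ∎

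*Proof of Theorem 3.1.* The composite functor has kernel
$$M=\operatorname{pr}_{13!}(\operatorname{pr}_{12}^*\mathcal K_\chi\otimes\operatorname{pr}_{32}^*\mathcal K_{\chi^{-1}})[2r],$$
formed on $\overline U\times_S\overline U{}'\times_S\overline U$. Let $x\ne y$ be geometric points of $\overline U$ over a point $s$.

If $s\notin S^\circ$, the stalk $M_{x,y}$ is a shift of the compactly supported cohomology of the local system attached to $T_{x-y}$ on $U'_s$. It vanishes by 1.3(b) and Lemma 3.2.

If $s\in S^\circ$, the two points define independent linear forms $l_x,l_y$ on $\mathbb P^r$. The stalk is a shift of the compactly supported cohomology of a nontrivial Kummer sheaf of $l_x/l_y$ on $\{l_xl_y\ne0\}\cong\mathbb G_m\times\mathbb A^{r-1}$. This also vanishes.

Thus $M$ is supported on the diagonal, where its two twists cancel. Its restriction to the diagonal is the direct image with proper supports of $\overline{\mathbb Q}_\ell[2r]$ under $\overline\Omega\to\overline U$. This morphism is smooth with geometric fibres $\mathbb A^r$, so the trace identifies the restriction with $\overline{\mathbb Q}_\ell(-r)$. The last assertion follows by symmetry. ∎

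## 4. Duality and $t$-exactness

**Theorem 4.1.** — *For $K\in D(\overline U)_{\chi^{-1}}$, there is a canonical isomorphism*
$$\operatorname{Four}_{U,\chi^{-1}}(\mathbb DK)\cong\mathbb D(\operatorname{Four}_{U,\chi}(K))(-r).$$

*Proof.* We use Verdier's adjunction argument, as in [1, 4.1]. The right adjoint of $\operatorname{Four}_{U',\chi^{-1}}$ is
$$K\mapsto\operatorname{pr}'_*\mathcal Hom(\mathcal K_{\chi^{-1}},\operatorname{pr}^!K)[-r]=\mathbb D\operatorname{Four}_{U,\chi^{-1}}(\mathbb DK).$$
By Theorem 3.1, the functor $K\mapsto\operatorname{Four}_{U,\chi}(K)(r)$ is also a right adjoint. Identify the two adjoints and dualise. ∎

**Theorem 4.2.** — *The functor $\operatorname{Four}_{U,\chi}$ is $t$-exact.*

*Proof.* Suppose first that $S$ is the spectrum of a field. Both projections of $\overline\Omega$ are then affine and smooth of relative dimension $r$. By Artin vanishing [13, 4.1.2], the transform and its inverse are left $t$-exact. Hence both are $t$-exact.

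In general, $K$ lies in ${}^pD^{\le0}$ if and only if its restriction to each fibre $\overline U_s$ lies in ${}^pD^{\le-\delta(s)}$ for the usual perversity over $\kappa(s)$. The transform and its inverse commute with these restrictions. So both are right $t$-exact, and hence $t$-exact. ∎

## 5. Existence of the dual group

**Theorem 5.1.** — *Let $S$ be an integral, separated, excellent noetherian scheme, not necessarily over $\mathbb Z[\zeta]$. Let $U$ be a unipotent group over $S$.*

*(i) There is a squarefree integer $n\ge2$ such that $U[1/n]$ admits a vector bundle structure.*

*(ii) Fix any such $n$ and any such structure. For all sufficiently large $m$, there is an alteration $S'\to S$, with $S'$ normal, such that $U_{S'}$ has a dual of level $N=n^m$. If $S$ has generic characteristic zero, this dual is unique up to unique isomorphism.*

Over a Dedekind base an alteration is just a finite extension. A first example is $U=W_2$ over $\mathbb Z_p$. Its generic fibre is a vector space, but its special fibre is not killed by $p$, so its dual is not a vector bundle either.

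We choose the level, treat valuation rings, and then return to $S$.

**5.2.** If $S$ has characteristic $p$, then (i) holds with $n=p$. Otherwise put $L=\operatorname{Lie}U$. Invariant derivations act locally nilpotently on the functions on $U$, as one checks at the generic point of $S$. So the exponential $L\to U$ is defined over $S_{\mathbb Q}$. It is an isomorphism on each fibre, and therefore spreads out to an isomorphism over some $S[1/n]$. This proves (i).

For $n$ as in (ii), the vector bundle structure identifies $U[1/n]$ with $L[1/n]$. In generic characteristic zero, clearing denominators gives an integer $a\ge1$ with the following property: multiplication by $n^a$ extends to a morphism $U\to L$, and also to a morphism $L\to U$ which is zero modulo $n$. Consequently, for $p\mid n$ and every valuation ring $R$ over $S$ of characteristic $(0,p)$, with residue field $k$,
$$p^aL(R)\subset\ker(U(R)\to U(k)),\qquad U(R)\subset p^{-a}L(R).\tag{$*$}$$
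If $S$ has positive characteristic this condition is empty, and we take $a=1$.

We fix $m\ge\max(r,4a+3)$ and $N=n^m$. These conditions persist under base change.

**Proposition 5.3.** — *Let $R$ be a valuation ring over $S$ and over $\mathbb Z[\zeta]$. Suppose that it has finite height, countable value group and algebraically closed fraction field $F$. Then every dual of $U_F$ extends to a dual of $U_R$. If $R$ has height one, the group extending the given dual is unique.*

**5.4.** Until the end of 5.9, $R$ has height one, its maximal ideal is $\mathfrak m$, and its residue field $k$ has characteristic $p\mid N$. We write $U$ for $U_R$, and $(V',b,T)$ for the given dual of $V=U_F$. The letter $C$ denotes a complete algebraically closed real-valued extension of $F$, with ring of integers $\mathcal O_C$ and residue field $\widetilde C$. Analytic spaces are those of Berkovich.

We use three known facts.

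(A) Let $Y$ be smooth and affine over $R$, with geometrically integral fibres. Then $\mathcal O(Y)$ is a projective, hence free, $R$-module [14, I, 3.3.1]. It is therefore the unit ball of a multiplicative norm with values in $|F|$, the *Gauss norm*. This norm is the only point of the affinoid $]Y[$ of integral points which reduces to the generic point of $Y_k$. A $\Gamma$-torsor on $Y_k$ lifts uniquely to the completion of $Y$, and so gives a torsor on $]Y[$. The latter is trivial only if the original torsor is, because idempotents extend to a smooth formal model.

(B) Let $A_0$ be a flat $R$-algebra of finite type with reduced generic fibre. Then some finite $A_0$-subalgebra of $A_0\otimes_RF$ is finitely presented over $R$ and has reduced special fibre. This is the reduced fibre theorem ([15, Theorem 2.1′]; see also [11]).

(C) For torsion coefficients prime to $p$, analytic cohomology with compact supports satisfies the Leray spectral sequence, base change (including extension of $C$), and comparison with algebraic cohomology. A nonempty, connected, smooth, separated space of dimension $r$ has $H_c^{2r}$ of rank one [16, §§5 and 7]. With constant coefficients, $]Y[_C$ has the same cohomology as $Y_{\widetilde C}$ [17, §§4–5].

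Put $G={]U[}$. Choose a prime $q\nmid N$ and an injective character of $\Gamma$ with values in $\Lambda^\times$, where $\Lambda=\overline{\mathbb F}_q$. We use this character to regard $\Gamma$-torsors as $\Lambda$-local systems of rank one. By (C), we have $R\Gamma(G_C,\Lambda)=\Lambda$, and the proof of Lemma 3.2 applies to $G_C$ and to $V'^{\rm an}_C$.

We define a local system $\mathcal E$ on $(V\times V')^{\rm an}$. If $F$ has characteristic $p$, put $\mathcal E=T^{\rm an}$. If $F$ has characteristic zero, we follow [6]. The map
$$\log:\{|z-1|<1\}\to\mathbb A^{1,\rm an}$$
is a connected étale torsor under $\mu_{p^\infty}$. Pull it back by $b/p^m$. The torsor $T$ is the product of $z^{p^m}=1+b$ and a Kummer torsor of order prime to $p$. Extend the chosen character from the factor $\mu_{p^m}$ to $\mu_{p^\infty}$, and let $\mathcal E$ be the resulting local system.

In both cases $\mathcal E$ is multiplicative in each variable, and $\mathcal E_x$ is nontrivial for $x\ne0$.

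**Lemma 5.5.** — *Suppose that $F$ has characteristic zero.*

*(i) On the region $|b|\le|p|^{m-2a}$, we have $\mathcal E\cong T$.*

*(ii) Let $\xi\in V'(C)$. Suppose that $\mathcal E_\xi$ or $T_\xi$ is, on $G_C$, the lift of a torsor on $U_{\widetilde C}$. Then $G_C\times\{\xi\}$ lies in this region.*

*Proof.* (i) The prime-to-$p$ part of $T$ is trivial there, because $|b|<1$. Put $w=(\log(1+b)-b)/p^m$. Then
$$|w|\le|b|^2|p|^{-m-1}\le|p|^{m-4a-1}\le|p|^2.$$
So $\exp(-w)$ converges. The map $z\mapsto z\exp(-w)$ sends the torsor $z^{p^m}=1+b$ equivariantly to the torsor $\log z=b/p^m$.

(ii) A lift is trivial on the residue disc at the origin, and by $(*)$ this disc contains $p^aL$. Suppose that $|b(x,\xi)|\ge|p|^m$ for some $x\in p^aL(\mathcal O_C)$. After scaling $x$ we may assume $b(x,\xi)=p^m$. Triviality on the disc $\{ux:|u|\le1\}$ gives an invertible analytic function $z(u)$, with $z(0)=1$, such that $\log z=u$ or $z^{p^m}=1+p^mu$. In either case $z=1+u+\cdots$. Such a series is not invertible on the closed unit disc.

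Hence $|b(\cdot,\xi)|<|p|^m$ on $p^aL$. The second inclusion in $(*)$ gives the result. ∎

For $c\in U_k^*(\widetilde C)$, let $\mathcal L_c$ be the lift of $P_c$ to $G_C$. It is multiplicative. Let $X_c\subset V'^{\rm an}_C$ be the set of points $\xi$ such that $\mathcal E_\xi\cong\mathcal L_c$ on the geometric fibre $G\times\{\xi\}$.

**Lemma 5.6.** — *The set $X_c$ is nonempty and connected.*

*Proof.* We compute the compactly supported cohomology of $\mathcal E\otimes\mathcal L_c^{-1}$ on $G_C\times V'^{\rm an}_C$ in two ways.

Push forward first to $V'^{\rm an}_C$. By Lemma 3.2, the stalk is zero outside $X_c$. At a point of $X_c$ it is $\Lambda$, in degree zero. Restriction to $0\in G_C$ embeds this direct image in the constant sheaf $\Lambda$. Therefore $X_c$ is open, and the direct image is the extension by zero of the constant sheaf on $X_c$.

Now push forward to $G_C$. By Lemma 3.2, the result is supported at the origin. Its stalk there is $R\Gamma_c(V'^{\rm an}_C,\Lambda)\cong\Lambda[-2r]$.

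Thus $R\Gamma_c(X_c,\Lambda)\cong\Lambda[-2r]$. By (C), the dimension of $H_c^{2r}(X_c,\Lambda)$ is the number of connected components of $X_c$. ∎

**5.7.** By (A), a point $\xi\in V'(C)$ belongs to $X_c$ for at most one $c$. Let $X(C)$ be the set of those $\xi$ for which such a $c$ exists, and put $\operatorname{sp}(\xi)=c$. Then $X(C)$ is a subgroup, and
$$\operatorname{sp}:X(C)\to U_k^*(\widetilde C)$$
is a homomorphism, compatible with embeddings of valued fields over $F$.

For an extension $C'/C$ we have
$$X(C')\cap V'(C)=X(C).\tag{$**$}$$
Indeed, let $\xi$ belong to the left side. Then $\operatorname{sp}(\xi)$ has the same image under any two $C$-embeddings of $C'$ in a third field. An element of $\widetilde{C'}-\widetilde C$ lifts to an element $u$ such that $C(u)$ carries the Gauss norm. By amalgamation of valued fields, there are two embeddings whose values at $u$ differ by $1$. So $\operatorname{sp}(\xi)$ is rational over $\widetilde C$. The isomorphism of local systems then exists over $C$, by (C).

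Call $\xi\in X(C)$ *general* if $\operatorname{sp}(\xi)$ lies over the generic point of $U_k^*$.

**Lemma 5.8.** — *There is a multiplicative norm $\gamma$ on $F[V']$ such that the general points are exactly the points of $V'(C)$ which induce $\gamma$. Its values lie in $|F|$. The residue field $\kappa$ of $(F(V'),\gamma)$ has transcendence degree $r$ over $k$. On general points, $\operatorname{sp}$ is induced by a single point $\phi\in U_k^*(\kappa^{\rm perf})$.*

*Proof.* Let $\xi$ be general. Apply $(**)$ to the completed algebraic closure of $F(\xi)$. It shows that $\operatorname{sp}(\xi)$ is algebraic over the residue field of $F(\xi)$, so this residue field has transcendence degree at least $r$ over $k$.

By Abhyankar's inequality, the residual transcendence degree plus the rational rank of $|F(\xi)^\times|/|F^\times|$ is at most $\operatorname{trdeg}_FF(\xi)\le r$. Hence $\xi$ lies over the generic point of $V'$, and the residual transcendence degree is $r$. Also $|F(\xi)|=|F|$, because $|F^\times|$ is divisible.

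Let $c$ be generic and let $g\in F[V']$. The continuous function $|g|$ takes only countably many values on $X_c$. By Lemma 5.6 it is constant. Thus all points of $X_c$ induce one norm $\gamma_c$.

This norm is independent of $c$. Let $C_0$ be the completed algebraic closure of $F(u_1,\dots,u_r)$ with its Gauss norm, and fix a generic point $c_0\in U^*_k(\widetilde C_0)$. Any generic $c\in U_k^*(\widetilde C)$ is the image of $c_0$ under a $k$-embedding $\widetilde C_0\to\widetilde C$. Such an embedding lifts to $C_0\to C$: lift the images of the $\bar u_i$, extend, and correct by an element of the decomposition group. Hence $\gamma_c=\gamma_{c_0}$. Call this norm $\gamma$.

Let $C_\gamma$ be the completed algebraic closure of $(F(V'),\gamma)$. The points inducing $\gamma$ are the images of the tautological point of $V'(C_\gamma)$. This point is general by $(**)$, and so are all its images. Its specialisation is fixed by the isometric automorphisms of $C_\gamma$ over $F(V')$. These induce all automorphisms of $\bar\kappa$ over $\kappa$, so the specialisation is rational over $\kappa^{\rm perf}$. ∎

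**Lemma 5.9.** — *Let $A=\{g\in F[V']:|g|_\gamma\le1\}$. Then $U'=\operatorname{Spec}A$ is a unipotent group over $R$ with generic fibre $V'$. We have $X(C)=U'(\mathcal O_C)$, and $\operatorname{sp}$ is reduction followed by an isomorphism $\phi:U_k'^{\rm perf}\to U_k^{*\rm perf}$.*

*Proof.* Since $\gamma$ takes its values in $|F|$, the ring $A/\mathfrak mA$ is a domain with fraction field $\kappa$. Choose a finitely generated $R$-subalgebra $A_0\subset A$, with $A_0\otimes F=F[V']$, containing $r$ elements whose residues in $\kappa$ are algebraically independent. By (B), we may enlarge $A_0$ inside $A$ so that its special fibre is reduced.

This special fibre has dimension $r$, so the centre of $\gamma$ is one of its generic points. Choose $g\in A_0$, with $|g|_\gamma=1$, such that $Y=\operatorname{Spec}A_0[1/g]$ has smooth integral special fibre. Then $Y$ is smooth, and $\gamma$ is its Gauss norm by (A). It follows that
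$$A=F[V']\cap\mathcal O(Y),\qquad A[1/g]=\mathcal O(Y).$$
The point $\phi$ of Lemma 5.8 is now a dominant rational map from $Y_k^{\rm perf}$ to $U_k^*$.

Let $(\xi,\eta)$ induce the Gauss norm of $Y\times Y$. Then
$$\operatorname{sp}(\xi-\eta)=\phi(\bar\xi)-\phi(\bar\eta)$$
is generic, so $\xi-\eta$ induces $\gamma$. The comorphism of subtraction therefore maps $A$ into
$$F[V'\times V']\cap\bigl(\mathcal O(Y)\otimes_R\mathcal O(Y)\bigr).$$
This intersection equals $A\otimes_RA$, because $\mathcal O(Y)/A$ is torsion-free and hence flat.

As $R$ is henselian, every $k$-point of $Y$ lifts to a section. Having a section and a subtraction, $U'$ is a flat commutative group scheme. Its special fibre is integral and contains $Y_k$ as a dense open subset. The translates of $Y$ by sections therefore cover the special fibre. So $U'$ is smooth, with connected fibres and Gauss norm $\gamma$.

The rational map $\phi$ is generically additive, so it extends to a homomorphism of perfect groups. Being dominant, it is surjective with finite kernel.

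Let $\xi\in V'(C)$. Over an extension $C'$, choose $\eta\in U'(\mathcal O_{C'})$ whose reduction is generic over $\widetilde C$. If $\xi$ is integral, then $\eta$ and $\xi+\eta$ both induce $\gamma$. Hence $\xi\in X(C)$ by $(**)$, and $\operatorname{sp}(\xi)=\phi(\bar\xi)$. Conversely, if $\xi\in X(C)$, then $\xi+\eta$ is general and hence integral. So $\xi$ is integral.

Finally, $X_0$ is the disjoint union of the open residue discs above the points of $\ker\phi$. It is connected by Lemma 5.6, so $\ker\phi=0$. Thus $\phi$ is an isomorphism, and $U'_k$ is unipotent. ∎

*Proof of Proposition 5.3.* Height zero is trivial. Suppose that $R$ has height one. If $N$ is invertible in $R$, the dual bundle is the unique extension. Otherwise take the group $U'$ of Lemma 5.9, and put $G'={]U'[}$. We have to extend $b$ and $T$.

If $F$ has characteristic zero, Lemma 5.5 shows that $b\in\mathfrak m\,\mathcal O(U\times U')$ and that $T\cong\mathcal E$ on $G\times G'$. If $F$ has characteristic $p$, both statements hold by definition. In particular, $\Omega=\{1+b\ne0\}$ has the same completion as $U\times U'$.

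Let $Q$ be the lift to this completion of the perfect torsor $(1\times\phi)^*P$. The local system $\mathcal E\otimes Q^{-1}$ is trivial on $\{0\}\times G'$. By Lemma 5.9 it is also trivial on each geometric fibre of $G\times G'\to G'$. As in Lemma 5.6, its direct image on $G'$ is $\Lambda$, so it has a nowhere vanishing section. Hence $T\cong Q$ on $G\times G'$.

By Beauville–Laszlo gluing [18], finite étale covers of the generic fibre and of the completion of the affine scheme $\Omega$ glue along such an isomorphism. We obtain a torsor on $\Omega$ which extends $T$ and has perfect special fibre.

For uniqueness, let $\xi$ induce the Gauss norm of another extension. By 1.2 and 1.3(b), we have $T_\xi\cong\mathcal L_c$ on $G_C$ for a generic $c$. The same holds for $\mathcal E_\xi$, by Lemma 5.5 if $F$ has characteristic zero. So $\xi$ is general, this Gauss norm is $\gamma$, and the ring of the extension is $A$.

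For greater height we use induction. Let $\mathfrak p$ be a prime ideal which is neither zero nor maximal. Then $\kappa(\mathfrak p)$ is algebraically closed, and
$$R=R_{\mathfrak p}\times_{\kappa(\mathfrak p)}R/\mathfrak p .$$
Extend the dual from $F$ to $R_{\mathfrak p}$, and then extend its special fibre from $\kappa(\mathfrak p)$ to $R/\mathfrak p$. Flat $R$-algebras are equivalent to compatible pairs of flat algebras over these two rings, and smoothness can be checked on the two members [19, Tag 08KQ]. The schemes $U'$, $\Omega$ and $T$ are smooth and affine, so they glue, together with their structure maps. The conditions of 1.3 hold because they hold on both pieces. ∎

*Proof of Theorem 5.1 (ii).* After a finite extension we may assume that $S$ is over $\mathbb Z[\zeta]$. Let $F$ be an algebraic closure of its function field. Fix a dual of $U_F$: the dual vector space if $N\neq0$ in $F$, and the Serre dual otherwise.

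A valuation ring $R$ of $F$ with a centre on $S$ has finite rational rank, since $S$ is noetherian. By Proposition 5.3 the fixed dual extends over $R$.

This extension is defined over a subring of $R$ of finite type over $S$. Indeed, all the data are finitely presented, and the conditions on the fibres are constructible. For 1.3(b), note that a $\Gamma$-torsor on a connected geometric fibre is trivial exactly when it has $N$ connected components, and apply EGA IV, 9.7.9 and Chevalley's theorem.

The Riemann–Zariski space of $F$ over $S$ is quasi-compact. We can therefore choose finitely many of these subrings $R_i$ such that every $R$ contains one of them. Choose a normal alteration $S'$ which dominates a compactification over $S$ of each $\operatorname{Spec}R_i$. Enlarge its function field so that the identifications between the generic fibres are defined over it. Every point of $S'$ is the centre of a valuation, so the inverse images of the $\operatorname{Spec}R_i$ cover $S'$. On these open sets we have duals with a common generic fibre.

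Over a normal noetherian base, a smooth affine scheme with connected fibres is determined by its generic fibre and its Gauss norms at the points of codimension one. By the uniqueness in Proposition 5.3, these norms agree on the overlaps. Hence the groups glue. The functions and torsors glue as well, since on a normal scheme they are determined by their generic fibres.

The same argument gives uniqueness in generic characteristic zero, where the generic dual is prescribed by 1.3(a). ∎

## 6. Complements

Fix a dual pair. Let $D^h(U)\subset D(U)$ consist of the complexes whose restriction to $V=U^\circ$ lies in the triangulated subcategory generated by $\rho^*D(\mathcal V)$. No condition is imposed in the characteristics dividing $N$. Put $F_\chi=j'^*\operatorname{Four}_{U,\chi}\,j_!$. This is the functor with the ordinary kernel $\mathcal K_\chi[r]$ on $U\times_SU'$.

**Corollary 6.1.** — *The functor $F_\chi$ is an equivalence $D^h(U)\to D^h(U')$. It satisfies the formulas of Theorems 3.1 and 4.1, and it preserves perversity.*

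*Proof.* The hyperplane at infinity lies over $S^\circ$. For $K\in D^h(U)$, Theorem 2.2 therefore gives $F_\chi K\in D^h(U')$ and $\operatorname{Four}_{U,\chi}(j_!K)=j'_!F_\chi K$. Inversion follows from Theorem 3.1. The categories $D^h$ are stable under duality, so the proof of Theorem 4.1 applies to them. Finally, $F_\chi$ is right $t$-exact by Theorem 4.2, and duality gives the opposite bound. ∎

**6.2.** A functor defined by an invertible kernel commutes with inverse images under base change, and so does its inverse. By adjunction it also commutes with the corresponding direct images. It therefore commutes with the nearby cycle functor $R\psi$ over any henselian trait mapping to $S$. Here we use the constructible formalism over the absolute integral closure of the trait [20].

Now let $S$ be a henselian trait of characteristic $(0,p)$, where $p\mid N$. Section 2 gives the following comparison, for any unipotent model of a vector space.

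**Corollary 6.3.** — *For every homogeneous complex $K\in D(\mathcal V)$ on the generic fibre, the complex $R\psi_{U'}\bigl((\rho^\vee)^*\operatorname{Four}_{\mathcal V}(K)\bigr)$ is the Fourier–Deligne transform of $R\psi_U(\rho^*K)$.* ∎

Over the same trait, the modification made in 1.5 cannot be omitted.

**Proposition 6.4.** — *Let $(X,Y)$ be $(U,U')$ or $(\overline U,\overline U{}')$. No untwisted kernel $\mathcal P\in D(X\times_SY)$ which is invertible under composition has the Fourier–Deligne kernel as its special fibre.*

*Proof.* Suppose that $\mathcal P$ exists. Let $\Phi$ be the associated functor and $\bar\eta$ the geometric generic point of $S$.

First let $X=U$. Let $x$ be a section of $U$ over a finite extension of $S$. By 6.2, the nearby cycles of $\mathcal P_x=\Phi(\delta_x)$ have full support, so $\mathcal P_{x,\bar\eta}$ has full support. Such points $x$ are Zariski dense. Hence $\mathcal P_{\bar\eta}$ has nonzero generic stalk.

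Choose an affine line $\Delta\subset U_{\bar\eta}$ such that $\mathcal P$ has nonzero generic stalk on $\Delta\times Y_{\bar\eta}$. Let $Z$ be the henselian trait at the point at infinity of $\Delta$. The tautological point over the generic point of $Z$ is closed in $U_Z$, so its Dirac sheaf has zero nearby cycles. By 6.2, the corresponding restriction of $\mathcal P$ also has zero nearby cycles. But $Z$ has residue characteristic zero. By Abhyankar's lemma, the generic stalk of these nearby cycles is the nonzero generic stalk just chosen. This is a contradiction.

Now let $X=\overline U$. For any trait $Z\to Y_{\bar\eta}$, the restriction of $\mathcal P$ to $X_Z$ is the transposed transform of the Dirac sheaf of a section. By 6.2 it has no vanishing cycles. Since $X_{\bar\eta}$ is proper, $\Phi(\overline{\mathbb Q}_\ell)$ has lisse cohomology sheaves on $Y_{\bar\eta}=\mathbb P^r$, and these are constant. Its nearby cycles then have constant cohomology sheaves as well. By 6.2, however, these nearby cycles are the Fourier–Deligne transform of the constant sheaf, which is nonzero and supported at the origin. ∎

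**6.5.** The set $\Sigma$ of primes dividing $N$ has to be finite. By Abhyankar's lemma, a constructible sheaf on the affine line over a ring of integers, with $\ell$ inverted, is tame on almost every closed fibre. So no constructible kernel can restrict to the Artin–Schreier kernel in infinitely many characteristics.
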